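\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\h}{\mathfrak h}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bJ}{\mathbf J}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title[Monodromy of elliptic Calogero--Moser systems]{The Riemann--Hilbert correspondence for elliptic Calogero--Moser systems:\\ uniqueness and the number of exceptions}
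\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Kuo and Lin proved that a generalized Lam\'e equation with integer couplings is determined by its monodromy, even when one coupling is allowed to change by $2$. We study this question for the quantum elliptic Calogero--Moser system of any root system, with complex couplings. If no coupling is a half-integer, the monodromy determines the joint eigenvalue. Under two explicit non-degeneracy conditions, systems with different couplings admit an intertwiner of monodromy representations for only finitely many pairs of eigenvalues. For the $n$-particle Inozemtsev system and for type $A$ we count these pairs exactly, for every shift of the couplings. The answer is a coefficient of an Euler product built from Gopakumar--Vafa invariants of a local curve. For example, a shift of the four one-body couplings by $2\mu\in2\Z^4$ gives $\binom{|\mu|^2-1}{n}$ pairs.
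\end{abstract}

\maketitle

\section{Introduction}

Fix $\tau$ with $\operatorname{Im}\tau>0$. Let $E=\C/(\Z+\Z\tau)$, let $\wp$ be its Weierstrass function, and put $(\omega_0,\omega_1,\omega_2,\omega_3)=(0,1,\tau,1+\tau)$. Our main example is the \emph{Inozemtsev operator} on $E^n$,
\begin{equation}\label{ino}
\begin{split}
H=\sum_{i=1}^n\partial_i^2&-\sum_{i=1}^n\sum_{a=0}^3g_a(g_a-1)\wp(x_i+\tfrac{\omega_a}2)\\
&-2\kappa(\kappa-1)\sum_{i<j}\big(\wp(x_i-x_j)+\wp(x_i+x_j)\big).
\end{split}
\end{equation}
For $n=1$ its eigenvalue problem is the generalized Lam\'e equation with the Darboux--Treibich--Verdier potential.

More generally, let $R$ be a reduced irreducible root system of rank $r$, with Weyl group $W$ and coweight lattice $P^\vee$. Put $X=E\otimes P^\vee$ and $\h=\C\otimes P^\vee$. We identify $T^*X$ with $X\times\h$ by a $W$-invariant inner product. A \emph{mirror} is a connected component $Y$ of the fixed set of a reflection $s_Y\in W$. It has an equation $\alpha_Y(x)=y_Y$, where $\alpha_Y$ is a positive root. Here $y_Y=0$, except that for the short roots of $B_n$, $n\ge1$, any half period can occur. For a $W$-invariant function $k:Y\mapsto k_Y\in\C$, set
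\[
H_k=\Delta-\sum_Yk_Y(k_Y-1)|\alpha_Y|^2\wp(\alpha_Y(x)-y_Y).
\]
Type $B_n$ gives \eqref{ino}. Type $A_{n-1}$ gives the usual $n$-particle operator on $E^n/E$. These operators are integrable.

\medskip
\noindent\textbf{Theorem 1.A.} (\cite[Theorem 3.1]{EFMV}; see also \cite{Cher}.) \emph{There are commuting $W$-invariant differential operators $L_1=H_k,L_2,\dots,L_r$ on $X$, with meromorphic coefficients regular off the mirrors, whose principal symbols are homogeneous generators $f_1,\dots,f_r$ of $\C[\h]^W$.}
\medskip

Let $X'\subset X$ be the set where $W$ acts freely, and let $\Pi=\pi_1(X'/W)$. For $\lambda\in\C^r$, the local solutions of
\begin{equation}\label{system}
L_i\psi=\lambda_i\psi,\qquad i=1,\dots,r,
\end{equation}
form a representation $\rho_{k,\lambda}$ of $\Pi$ of dimension $|W|$. We ask \emph{how far the Riemann--Hilbert correspondence $(k,\lambda)\mapsto\rho_{k,\lambda}$ is from being one-to-one.}

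For one particle and positive integers $g_a$, injectivity in $\lambda$ was proved for completely reducible monodromy by Lin and Wang \cite{LW} in the Lam\'e case, and by Chen, Kuo and Lin \cite{CKL2} in general. In \cite{CKL3} the latter authors used Painlev\'e VI to cover all monodromies. They also found that the correspondence stays one-to-one if the equations with $g_a$ replaced by $g_a+2$ are added, and gave an example where a larger shift destroys this. Equations with further accessory parameters are studied in \cite{CWW,FL}. For several particles, Bloch eigenfunctions and finite-gap properties are treated in \cite{CEO,Ta}, and the relation of the monodromy to Hecke algebras in \cite{EM}. We know of no earlier result on injectivity in rank $r>1$.

Our first theorem concerns fixed couplings.

\begin{theorem}\label{thm1}
Suppose that $k_Y\notin\frac12+\Z$ for all $Y$. Then $\Hom_\Pi(\rho_{k,\lambda},\rho_{k,\lambda'})$ is zero if $\lambda\ne\lambda'$, and is one-dimensional if $\lambda=\lambda'$.
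\end{theorem}

Now let the couplings vary. The local monodromy at $Y$ has eigenvalues $e^{\pi ik_Y}$ and $-e^{-\pi ik_Y}$, and $H_k$ is unchanged by $k_Y\mapsto1-k_Y$. So it is enough to compare $k$ with
\[
k'=k+2\mathbf m,\qquad m_Y\in\Z .
\]
We write $L_i'$ for the operators attached to $k'$, and put
\[
c_Y=k_Y'(k_Y'-1)-k_Y(k_Y-1).
\]
Let $\rho^N_{k,\lambda}$ be the monodromy of the system $(L_i-\lambda_i)^N\psi=0$, $1\le i\le r$.

\begin{definition}
A pair $(\lambda,\lambda')$ is \emph{linked} if $\Hom_\Pi(\rho_{k,\lambda},\rho_{k',\lambda'})\ne0$. Its \emph{multiplicity} is $\sup_N\dim\Hom_\Pi(\rho^N_{k,\lambda},\rho^N_{k',\lambda'})$. We denote by $\nu$ the number of linked pairs, counted with multiplicity.
\end{definition}

We call $(k,k')$ \emph{admissible} if the following two conditions hold.
\begin{itemize}
\item[(H1)] For each $x\in X$, let $G_x$ be the group generated by the reflections fixing $x$. Its Hecke algebra with parameters $e^{2\pi ik_Y}$ is semisimple.
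\item[(H2)] For each nonzero $\xi\in\h$ we have $\sum_{Y:\,\alpha_Y(\xi)\ne0}c_Y|\alpha_Y|^2\neq0$.
\end{itemize}
Condition (H1) holds for all integer couplings and for generic ones, and it implies $k_Y\notin\frac12+\Z$. Condition (H2) consists of finitely many inequalities. It holds if $\mathbf m\neq0$ and $k$ is generic, and also if the $c_Y$ are nonnegative and not all zero.

To state the count, put $\Exp f(z,u)=\exp\sum_{l\ge1}f(z^l,u^l)/l$ and $[j]=(1-u^j)(1-u^{-j})$. For a partition $\sigma$, let $h(\square)$ denote its hook lengths and $c(\sigma)$ the sum of its contents. Given $m\in\Z$, define $V_1(u),V_2(u),\dots$ by
\begin{equation}\label{Vd}
\mathcal Z(z,u):=\sum_\sigma\frac{z^{|\sigma|}u^{2mc(\sigma)}}{\prod_{\square\in\sigma}[h(\square)]}
=\Exp\Big(\sum_{d\ge1}\frac{V_d(u)}{[1]}z^d\Big).
\end{equation}
We will see that the $V_d$ are Laurent polynomials. They are unchanged by $u\mapsto u^{-1}$ and by $m\mapsto-m$, as one sees by transposing $\sigma$. The first two are
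\begin{equation}\label{V12}
V_1=1,\qquad V_2=-\Big(\frac{u^m-u^{-m}}{u-u^{-1}}\Big)^2 .
\end{equation}
If $m=0$, then $V_d=0$ for all $d\geq2$ by Cauchy's identity. Our main result is the following.

\begin{theorem}\label{thm2}
Let $(k,k')$ be admissible.
\begin{itemize}
\item[(1)] For every root system, $\nu$ is finite and independent of $\tau$.
\item[(2)] For the Inozemtsev operator \eqref{ino}, write $g_a'=g_a+2\mu_a$, $\kappa'=\kappa+2m$ and $|\mu|^2=\sum_a\mu_a^2$. Then $(-1)^n\nu$ is the coefficient of $z^n$ in
\begin{equation}\label{mainB}
\prod_{d\ge1}(1-z^d)^{(d^2|\mu|^2-1)V_d(1)+3V_d''(1)} .
\end{equation}
In particular, $\nu=\binom{|\mu|^2-1}{n}$ if $m=0$.
\item[(3)] In type $A_{n-1}$, $n\ge3$, write $k'=k+2m$. Then $(-1)^{n-1}\nu$ is the coefficient of $z^n$ in $\prod_{d\ge1}(1-z^d)^{-V_d(1)}$.
\end{itemize}
\end{theorem}

Thus the phenomenon found in \cite{CKL3} becomes stronger with more particles: for $m=0$ there is no linked pair as long as $|\mu|^2\le n$. The two-body coupling behaves differently. For $m=1$ one finds $V_3=u+u^{-1}$, so in type $A_2$ the shift $k\mapsto k+2$ already gives $\nu=2$. Theorem \ref{sharp} lists all Inozemtsev shifts with $\nu=0$.

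\begin{remark}\label{generic}
If $\nu=0$, the correspondence is one-to-one on the union of the two families. Conversely, a linked pair has isomorphic monodromies as soon as one of them is irreducible. In cases (2) and (3) with very general couplings this is always so. Indeed, the monodromy factors through the double affine Hecke algebra at $q=1$ \cite{EM,EFMV}, whose irreducible representations then have dimension $|W|$ \cite{Ob,CR}. These facts are not used in our proofs.
\end{remark}

\begin{remark}
Some hypotheses are needed. For the Lam\'e equation with $g_0=l+\frac12$, the $l$ classical eigenvalues without logarithmic solutions share one monodromy. For $k'=k$, condition (H2) fails and $\nu=\infty$. We do not evaluate $\nu$ outside types $A$ and $B$, although Proposition \ref{local} reduces it to local data in every type.
\end{remark}

\begin{remark}
For $n=1$, the value $|\mu|^2-1$ is the intersection number one expects from the geometry of the Painlev\'e VI surface \cite{Sa}; our contribution is the many-body case. The paper \cite{CKL3} works with $\pi_1(E)$, while $\Pi$ also records the symmetry $x\mapsto-x$. For completely reducible monodromy the two carry the same information.
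\end{remark}

\begin{remark}
Up to signs, $\mathcal Z$ is the Gromov--Witten partition function of the threefold $\cO(2m-1)\oplus\cO(-2m-1)\to\mathbb P^1$ \cite{BP,Ey}. So $V_d(1)$ and $\frac12V_d''(1)$ are, up to sign, its Gopakumar--Vafa invariants of genus $0$ and $1$.
\end{remark}

The proofs use a sheaf $B$ of differential operators that change the local exponents. It is an elliptic version of the shift bimodules of rational Cherednik algebras \cite{BEG,GS}, in the spirit of \cite{Et}, and is introduced in Section \ref{prelim}. Section \ref{mono} expresses intertwiners of monodromy through $B$ and proves Theorem \ref{thm1}. Section \ref{finite} shows that the cohomology of $B$ is finite-dimensional, although that of its associated graded sheaf is not. Section \ref{euler} localizes its Euler characteristic on the intersections of mirrors. Theorem \ref{thm2} is proved in Section \ref{proof}, and Section \ref{appl} gives applications.

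\section{Preliminaries}\label{prelim}

From now on $k_Y\notin\frac12+\Z$ and $k'=k+2\mathbf m$.

\subsection{Operators near one mirror}
Call a point of a mirror $Y$ \emph{general} if its stabilizer has order two. Near such a point choose orthonormal affine coordinates $(t,x')$ with $Y=\{t=0\}$, and let $\eta$ be the momentum dual to $t$. Write $\cO^+$ for the holomorphic germs that are even in $t$. We consider the condition
\begin{equation}\label{cond}
b(t^{k_Y}\cO^+)\subset t^{k'_Y}\cO^+,\qquad b(t^{1-k_Y}\cO^+)\subset t^{1-k'_Y}\cO^+ .
\end{equation}
Let $B=B_{k',k}$ be the analytic sheaf on $X/W$ of $W$-invariant differential operators that have meromorphic coefficients, are regular off the mirrors, and satisfy \eqref{cond} at all general points of mirrors. Put $A_k=B_{k,k}$. Then $B$ is an $(A_{k'},A_k)$-bimodule, with the order filtration $B_{\le j}$. We write the full symbol of $b\in B_{\le j}$, with derivatives on the right, as $b_j+b_{j-1}+\cdots$.

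\begin{lemma}\label{rank1}
At a general point of $Y$, the symbol $b_j$ is holomorphic, $b_{j-1}$ has at most a simple pole, and
\begin{equation}\label{residue}
\big(t\eta\,b_{j-1}+\tfrac12c_Yb_j\big)\big|_{t=0}=0 .
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $Y$ and put $\vartheta=t\partial_t$. Expand
\[
b=\sum_{e\in2\Z}\sum_\gamma t^ep_{e,\gamma}(x',\vartheta)\,\partial_{x'}^\gamma .
\]
Condition \eqref{cond} says that each polynomial $p_{e,\gamma}(x',\cdot)$ vanishes at
\begin{equation}\label{roots}
k+2i\quad(0\le i<m-\tfrac e2),\qquad 1-k+2i\quad(0\le i<-m-\tfrac e2).
\end{equation}
These numbers are distinct. Hence a nonzero $p_{e,\gamma}$ has degree $d\ge-e$. The leading term of $t^ep_{e,\gamma}(\vartheta)$ is a multiple of $t^{e+d}\partial_t^d$, so it is holomorphic.

The next term can have a pole only if $e+d=0$. In that case $d=2l$ with $l\ge|m|$, and \eqref{roots} lists all the roots. Their sum is
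\[
2l^2-l+m(2k+2m-1)=\tbinom d2+\tfrac c2 .
\]
So $t^ep_{e,\gamma}(\vartheta)$ is a function of $x'$ times $\partial_t^d-\frac c{2t}\partial_t^{d-1}+\cdots$. Terms with $e+d>0$ do not contribute to the left side of \eqref{residue}, and the lemma follows.
\end{proof}

The next argument follows an idea of Chalykh \cite{Cha}.

\begin{lemma}\label{nilp}
Let $H=\Delta-k(k-1)t^{-2}+v$ with $v\in\cO^+$. Let $b$ be an operator that is invariant under $t\mapsto-t$ and has poles only on $t=0$. If $b$ is killed by a power of $\ad H$, then it preserves $t^k\cO^+$ and $t^{1-k}\cO^+$. In particular, each $L_i$ is a global section of $A_k$.
\end{lemma}

\begin{proof}
The operator $H$ preserves $t^k\cO^+$. For $\phi\in t^k\cO^+$, the identity $H^lb=\sum_i\binom li((\ad H)^ib)H^{l-i}$ shows that the exponent of $H^lb\phi$ along $t=0$ is bounded below, uniformly in $l$. Suppose $b\phi$ has leading exponent $s=k-2i$ with $i>0$. Applying $H$ lowers the exponent by $2$ and multiplies the leading coefficient by $(s-k)(s+k-1)\ne0$. Repeating this contradicts the bound. The case of $1-k$ is symmetric.
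\end{proof}

\subsection{The rational case}
Let $G$ be a finite real reflection group acting on a complexified Euclidean space, again denoted $\h$, with couplings attached to its hyperplanes $t_Y=0$. Define $\bB_{k',k}$ and $\bA_k$ as above, using $G$-invariant operators on $\h$ with rational coefficients. We write $\bB=\bB_G=\bB_{k',k}$. Let $\mathsf H_k$ be the rational Cherednik algebra of $G$, let $e\in\C G$ be the symmetrizer, and let $M_k(\chi)=\C[\h]\otimes\chi$ be the standard modules.

\medskip
\noindent\textbf{Theorem 2.A.} (\cite{EG}, \cite[Sections 2--4]{BEG}, \cite{GGOR}.)
\emph{\textup{(i)} The Dunkl representation, conjugated by $\prod_Yt_Y^{k_Y}$, realizes $e\mathsf H_ke$ as an algebra of $G$-invariant differential operators, regular off the hyperplanes, with $\gr e\mathsf H_ke=\C[\h\oplus\h]^G$. It contains $H_k^{\rm rat}=\Delta-\sum_Yk_Y(k_Y-1)t_Y^{-2}$, and $\ad H^{\rm rat}_k$ is locally nilpotent on it.}

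\emph{\textup{(ii)} If the Hecke algebra is semisimple, then $\mathsf H_k$ and $e\mathsf H_ke$ are simple and Morita equivalent. The $M_k(\chi)$ are then the simple objects of category $\cO$, and their monodromy representations are pairwise non-isomorphic.}
\medskip

Lemma \ref{nilp} gives $e\mathsf H_ke\subset\bA_k$. By Lemma \ref{rank1} both algebras have the same principal symbols, so they are equal. The spaces $\bB_{k',k}$ and $\bB_{k,k'}$ contain a high even power of $\prod t_Y$, so their products are nonzero ideals. Therefore, in the semisimple case,
\begin{equation}\label{morita}
\bB_{k',k}\bB_{k,k'}=\bA_{k'},\qquad\bB_{k,k'}\bB_{k',k}=\bA_k .
\end{equation}

The rational case describes $B$ locally. In affine coordinates centred at $x\in X$, the $G_x$-invariant germs of operators satisfying \eqref{cond} form the space $\cO_x^{G_x}\bB_{G_x}$. Indeed, this is true outside codimension two by \eqref{roots}. It then holds everywhere, because $\bB_{\le j}$ is defined by conditions in codimension one and so is a reflexive module. The same argument compares $\bB_G$ with $\bB_{G_x}$ near a point $x\in\h$.

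Let $\bJ_G\subset\C[\h\oplus\h]$ be the ideal generated by the principal symbols of $\bB_G$. It is bihomogeneous in $(x,\xi)$, and averaging over $G$ gives $\bJ_G^G=\gr\bB_G$. For a product of groups the conditions \eqref{cond} concern separate variables, so
\begin{equation}\label{product}
\bJ_{G_1\times G_2}=\bJ_{G_1}\otimes\bJ_{G_2}.
\end{equation}

\begin{lemma}\label{swap}
Near a point $(x,\xi)$, the ideal $\bJ_G$ coincides with $\bJ_{G'}$, where $G'$ is the stabilizer of $(x,\xi)$.
\end{lemma}

\begin{proof}
We have just seen that $G$ may be replaced by the stabilizer of $x$. The maps $b\mapsto H^{\rm rat}_{k'}b-bH_k^{\rm rat}$ and $b\mapsto[b,\sum x_i^2]$ preserve $\bB$. On principal symbols they induce $2\xi\cdot\partial_x$ and $2x\cdot\partial_\xi$. So all our ideals are stable under $SL_2$, and in particular under $(x,\xi)\mapsto(\xi,-x)$. Hence we may also pass to the stabilizer of $\xi$.
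\end{proof}

The ideals $\bJ_{G_x}$ glue to a $W$-stable sheaf of ideals $J\subset\cO_X[\xi]$, and
\[
\gr B=J^W,\qquad\gr A_k=\cO_X[\xi]^W .
\]

\subsection{Adapted modules}
By GAGA we regard finitely generated graded $\cO_X[\xi]$-modules as algebraic coherent sheaves on $X\times\h$. A \emph{stratum} is a connected component $Z$ of an intersection of mirrors; we include $Z=X$. Let $\h_Z$ be its tangent space, let $W_Z=\{w:wZ=Z\}$, and put $\tilde Z=Z\times\h_Z$. Every point of $X\times\h$ lies in a smallest $\tilde Z$.

\begin{definition}
Let $S$ be a finite-dimensional $W$-module. A $W$-stable coherent submodule $P\subset\cO_X[\xi]\otimes S$ is \emph{adapted} if
\begin{itemize}
\item[(a)] near each $x\in X$ it is generated by bihomogeneous polynomials in affine coordinates centred at $x$;
\item[(b)] near each point of $X\times\h$ it is stable under the constant vector fields tangent to the smallest $\tilde Z$ through that point.
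\end{itemize}
An \emph{adapted quotient} is $P/Q$, where $Q\subset P$ are both adapted.
\end{definition}

Sums and intersections of adapted submodules are adapted. The ideal $J$ is adapted by Lemma \ref{swap} and \eqref{product}.

Fix $\xi_0\ne0$ in $\h$, with stabilizer $W_0$. Let $U$ be a $W_0$-stable affine neighbourhood of $\xi_0$ in which all stabilizers lie in $W_0$. Let $T\subset X$ be a subtorus fixed pointwise by $W_0$, and let $p:X\times U\to X/T\times U$ be the projection. If $\xi\in U$ and $\alpha_Y(\xi)=0$, then $s_Y\in W_0$, so $Y$ is parallel to $T$. By (b), an adapted submodule is therefore $T$-invariant over $U$, and so descends along $p$. Thus every adapted quotient $\cM$ has the form $p^*\cM'$ over $U$. Put
\[
\Omega=H^*(X,\cO)=\textstyle\bigwedge\h^*,\qquad\Omega'=H^*(X/T,\cO).
\]
Since $Rp_*\cO$ is a sum of shifted trivial bundles generated by classes in $\Omega$, the projection formula gives a natural isomorphism
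\begin{equation}\label{LH}
H^*(X\times U,\cM)=\Omega\otimes_{\Omega'}H^*(X/T\times U,\cM').
\end{equation}

\section{Monodromy and global sections}\label{mono}

The following proposition is a global form of the full faithfulness of the Knizhnik--Zamolodchikov functor; compare \cite{GGOR}. Put
\[
\cN=\cN_\lambda^N=B\Big/\sum_iB(L_i-\lambda_i)^N .
\]

\begin{proposition}\label{hom}
Suppose that $k'=k$ or that \textup{(H1)} holds. Then the Koszul complex of the right multiplications by $(L_i-\lambda_i)^N$ on $B$ is a resolution of $\cN$, and
\[
\Hom_\Pi(\rho^N_{k,\lambda},\rho^N_{k',\lambda'})=\{s\in H^0(X/W,\cN):(L'_i-\lambda_i')^Ns=0\text{ for all }i\}.
\]
\end{proposition}

\begin{proof}
\textbf{Step 1.} We show that the Koszul complex is a resolution, that $\cN$ is torsion-free, and that sections of $\cN$ extend across analytic sets of codimension two.

If $k'=k$, the symbols $f_i^N$ form a regular sequence on $\gr A_k$. So the complex is a resolution, and $\cN$ has a finite filtration with
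\begin{equation}\label{grN}
\gr\cN=\big(\cO_X\otimes\C[\h]/(f_1^N,\dots,f_r^N)\big)^W .
\end{equation}
Thus $\cN$ is Cohen--Macaulay of full dimension, which gives the other claims.

In general, work near $x$ with $G_x$-invariant operators. By \eqref{morita} we can write $1=\sum_{l=1}^qb_lb_l'$ with $b_l\in\bB_{k',k}$ and $b_l'\in\bB_{k,k'}$. The map $b\mapsto(b_l'b)_l$ makes $B$ a direct summand of $A_k^q$, as a sheaf of right $A_k$-modules. The three properties pass to direct summands, and then to invariants of the full stabilizer of $x$. Also $\cN$ is coherent, because $J/(f_1^N,\dots,f_r^N)J$ is finite over $\cO_X$.

\textbf{Step 2.} Put $\cN'=A_{k'}/\sum_iA_{k'}(L_i'-\lambda_i')^N$. The right side of the asserted formula is $\Hom_{A_{k'}}(\cN',\cN)$. Over $X'/W$, the sheaves $\cN$ and $\cN'$ are the $D$-modules whose solutions give $\rho^N_{k,\lambda}$ and $\rho^N_{k',\lambda'}$. So we must show that every horizontal map $\cN'\to\cN$ over $X'/W$ extends. By Step 1 it suffices to do this at general points of a mirror where both sheaves are locally free.

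There $A_{k'}$ contains $\vartheta=t\partial_t$ and the tangential derivatives, so both connections are logarithmic. It also contains $D=\partial_t^2-k'(k'-1)t^{-2}$, and
\[
t^2D=(\vartheta-k')(\vartheta-1+k').
\]
Hence, in the coordinate $t^2$, both residues have eigenvalues among $k'/2$ and $(1-k')/2$. The residue on $\mathcal Hom(\cN',\cN)$ then has no nonzero integer eigenvalue. So its single-valued horizontal sections are holomorphic. The extended map is $A_{k'}$-linear because $\cN$ is torsion-free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $k'=k$ and $N=1$. The only invariants in $\C[\h]/(f_1,\dots,f_r)$ are the constants. By \eqref{grN}, $H^0(X/W,\cN)$ is therefore the line spanned by the class of $1$. On this line $L_i$ acts by $\lambda_i$. Now apply Proposition \ref{hom}.
\end{proof}

\section{Finiteness of the cohomology}\label{finite}

For an adapted quotient $\cM$, let $\cM_j$ be its part of degree $j$ in $\xi$, and put
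\[
\chi_u(\cM)=\sum_{i,j}(-1)^iu^{i+j}\dim H^i(X,\cM_j)^W .
\]
The exponent of $u$ includes the cohomological degree, so $\chi_u$ need not be additive in exact sequences.

\begin{proposition}\label{fin}
If \textup{(H2)} holds, then $H^*(X/W,B)$ is finite-dimensional, $\chi_u(J)$ is a polynomial, and $\sum_i(-1)^i\dim H^i(X/W,B)=\chi_1(J)$.
\end{proposition}

\begin{proof}
The order filtration is exhaustive and bounded below. It gives a spectral sequence converging to $H^*(X/W,B)$, with first differential
\[
d:H^i(X,J_j)^W\to H^{i+1}(X,J_{j-1})^W .
\]
Since $d$ preserves $i+j$, it suffices to show that $d$ has finite-dimensional cohomology.

\textbf{Step 1.} We show that $d$ comes from an extension of coherent sheaves.

Represent the class of $b$ in $B_{\le j}/B_{\le j-2}$ by the first two terms $(b_j,b^w_{j-1})$ of its Weyl symbol, where $b^w_{j-1}=b_{j-1}-\frac12\partial_x\cdot\partial_\xi b_j$. This pair still satisfies \eqref{residue}. For $A_k$ we have $c_Y=0$, so the second term is holomorphic. Hence each homogeneous local section $a$ of $\cO_X[\xi]^W$ has lifts $\hat a\in A_k$ and $\hat a'\in A_{k'}$ represented by $(a,0)$. The operator $\frac12(\hat a'b+b\hat a)$ is then represented by $(ab_j,ab^w_{j-1})$.

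So $\mathcal E=\bigoplus_jB_{\le j}/B_{\le j-2}$ is a module over $\cO_X[\xi]^W$ under ordinary multiplication of pairs. With $\cG=J^W$ we get an exact sequence
\begin{equation}\label{ext}
0\to\cG\to\mathcal E\to\cG\to0
\end{equation}
on $(X\times\h)/W$, whose connecting map is $d$. Therefore the cohomology of $d$ is a finitely generated $\C[\h]^W$-module. It remains to show that it vanishes near each $\xi_0\ne0$.

\textbf{Step 2.} Take $W_0$ and $U$ as in Section 2.3. For $v\in\h^{W_0}$ put
\[
\varphi_v(\xi)=-\frac12\sum_{Y:\,\alpha_Y(\xi_0)\ne0}c_Y|\alpha_Y|^2\frac{\alpha_Y(v)}{\alpha_Y(\xi)} .
\]
The number $\varphi_v(\xi_0)$ is linear in $v$, and by (H2) it is nonzero for $v=\xi_0$. So it is nonzero for some primitive $v\in P^\vee\cap\h^{W_0}$. Fix this $v$, shrink $U$ so that $\varphi_v$ is invertible on it, and let $T=E\otimes v$.

We make the \'etale base change $U/W_0\to\h/W$, which commutes with cohomology. It turns \eqref{ext} into a sequence on $(X\times U)/W_0$. Consider the projection $p$ to $(X/T\times U)/W_0$. As $J$ is pulled back from $X/T\times U$, both $p_*\cG$ and $R^1p_*\cG$ are identified with one torsion-free sheaf $\cG'$ of rank one. The connecting map $p_*\cG\to R^1p_*\cG$ of \eqref{ext} is therefore multiplication by a function, which we may compute on a general fibre.

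Parametrize such a fibre by $x+sv$, $s\in E$. Along it $J=\cO$. It meets $Y$ in $\alpha_Y(v)^2$ points, all general. By \eqref{residue}, a local lift $(1,\beta)\in\mathcal E$ of the section $1$ satisfies
\[
\operatorname{Res}\beta\,ds=-\frac{c_Y|\alpha_Y|^2}{2\alpha_Y(v)\alpha_Y(\xi)}
\]
at each of these points, and $\beta$ has no other poles. The obstruction to a global lift, in $H^1(E,\cO)\cong\C$, is the sum of the residues. So the connecting map is multiplication by $\varphi_v$.

\textbf{Step 3.} By \eqref{LH} we have exact sequences
\[
0\to H^i(\cG')\xrightarrow{p^*}H^i(\cG)\xrightarrow{p_*}H^{i-1}(\cG')\to0 .
\]
By Step 2, the map $\phi=p_*\,d\,p^*=\pm\varphi_v$ is invertible. Suppose $dy=0$, and put $y'=y-d\,p^*\phi^{-1}p_*y$. Then $p_*y'=0$, so $y'=p^*y''$. Now $dy'=0$ gives $\phi y''=0$. Hence $y'=0$, and $y$ lies in the image of $d$.
\end{proof}

\begin{corollary}\label{nu}
If $(k,k')$ is admissible, then $\nu=(-1)^r\chi_1(J)$.
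\end{corollary}

\begin{proof}
The spaces $H^i=H^i(X/W,B)$ are finite-dimensional and vanish for $i>r$. The $L_l'$ act on them on the left and the $L_l$ on the right. Suppose $H^i=0$ for all $i<i_0$. The Koszul resolution of Proposition \ref{hom} then gives
\[
H^{i_0-r}(X/W,\cN_\lambda^N)=\{y\in H^{i_0}:y(L_l-\lambda_l)^N=0\text{ for all }l\}.
\]
If $i_0<r$, the left side vanishes for every $\lambda$, and so $H^{i_0}=0$. Thus only $H^r$ can be nonzero, and the formula holds with $i_0=r$. By Proposition \ref{hom}, a pair $(\lambda,\lambda')$ is linked exactly when it is a joint eigenvalue on $H^r$. Its multiplicity is the dimension of the generalized eigenspace. Hence $\nu=\dim H^r$.
\end{proof}

\section{A local formula for the Euler characteristic}\label{euler}

We first show that additivity is restored at $u=1$.

\begin{lemma}\label{add}
For every adapted quotient $\cM$, the series $\chi_u(\cM)$ is a polynomial. For adapted submodules $Q\subset P'\subset P$,
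\[
\chi_1(P/Q)=\chi_1(P/P')+\chi_1(P'/Q).
\]
\end{lemma}

\begin{proof}
Let $K=\bigoplus K^i_j$ be either $H^*(X,\cM)$, or the cokernel of $H^*(X,P/Q)\to H^*(X,P/P')$. Put $\chi_u(K)=\sum(-1)^iu^{i+j}\dim(K^i_j)^W$. In the second case the long exact sequence gives
\[
\chi_u(P/P')+\chi_u(P'/Q)-\chi_u(P/Q)=(1-u)\chi_u(K).
\]
So in both cases it suffices to prove that $\chi_u(K)$ is a polynomial.

Let $\xi_0\ne0$, and apply \eqref{LH} to the subtorus $T$ with tangent space $\h^{W_0}$. Since $\Omega$ is free over $\Omega'$, the $\Omega\otimes\C[\h]$-module $K$ has the form $\Omega\otimes_{\Omega'}K'$ near $\xi_0$. Contraction with $\xi_0$ kills $\Omega'$, so it defines an operator $\iota$ on $K$ near $\xi_0$. For $a\in\h^*\subset\Omega$ we have $\iota a+a\iota=a(\xi_0)$.

We now use Jouanolou's device. Pull $K$ back to the affine bundle
\[
\{(\xi,a)\in\h\times\h^*:a(\xi)=1\}\longrightarrow\h\setminus\{0\}.
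\]
Multiplication by the tautological element $a$ makes the pullback a complex, and the homotopies $\iota$ show that it is exact. It is equivariant for $W\times\C^*$ if $K^i_j$ is given weight $i+j$.

Pullback to an affine bundle is an isomorphism on Grothendieck groups of equivariant coherent sheaves \cite[Section 5.4]{CG}. Hence the class $\sum(-1)^i[K^i]$, with these weights, vanishes on $\h\setminus\{0\}$. On $\h$ it is therefore a combination of classes of finite-dimensional modules. Taking Hilbert series of $W$-invariants proves the claim.
\end{proof}

Let $P$ be adapted, and let $x\in Z$ lie on no smaller stratum. By (a) and (b), $P$ is generated near $x$ by a unique bigraded submodule
\[
P_Z\subset\C[\h_Z^\perp\oplus\h_Z^\perp]\otimes S .
\]
It is locally constant in $x$, hence independent of $x$ and stable under $W_Z$. For $\cM=P/Q$ we call $\cM_Z=P_Z/Q_Z$ the \emph{slice} of $\cM$ along $Z$. The next proposition is modelled on Okounkov's factorization lemma \cite[Section 5.3]{Ok}.

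\begin{proposition}\label{local}
For every adapted quotient $\cM$ there is a $W$-equivariant family of finite-dimensional virtual bigraded $W_Z$-modules $F_Z$ such that
\begin{equation}\label{rec}
\cM_Z=\bigoplus_{Z'\supset Z}F_{Z'}\otimes\C[(\h_{Z'}/\h_Z)^{\oplus2}]
\end{equation}
as virtual bigraded $W_Z$-modules for every stratum $Z$, and
\begin{equation}\label{sumF}
\chi_1(\cM)=\sum_{Z\bmod W}\dim F_Z^{W_Z}.
\end{equation}
\end{proposition}

\begin{proof}
By (b), the support of $\cM=P/Q$ is a union of sets $\tilde Z$. We use induction on their number. Let $\tilde Z$ be a maximal one. Then $\cM_Z$ is finite-dimensional, so $P_Z$ and $Q_Z$ agree in all total degrees $\ge l$, for some $l$.

Let $P^Z\subset\cO_X[\xi]\otimes S$ consist of the sections whose Taylor terms of degree $<l$ along $\tilde Z$, in the normal variables, lie in $\cO_{\tilde Z}\otimes P_Z$. Define $Q^Z$ likewise. These submodules satisfy (a) and (b). By continuity $P\subset P^Z$ and $Q\subset Q^Z$. Moreover $P^Z/Q^Z=\cO_{\tilde Z}\otimes\cM_Z$ as a sheaf of vector spaces. The sum
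\[
\mathcal T=\bigoplus_{w\in W/W_Z}P^{wZ}/Q^{wZ}
\]
is an adapted quotient, with $S$ replaced by $S\otimes\C[W/W_Z]$.

The proposition holds for $\mathcal T$, with $F_{wZ}=\cM_{wZ}$ and all other $F_{Z'}$ zero. Indeed, \eqref{rec} is immediate. Also
\[
H^i(X,\mathcal T)^W=\big(\textstyle\bigwedge^i\h_Z^*\otimes\C[\h_Z]\otimes\cM_Z\big)^{W_Z}.
\]
In $\chi_u(\mathcal T)$, an element $w\in W_Z$ contributes $\det(1-uw|\h_Z^*)$ from the exterior algebra and its inverse from $\C[\h_Z]$. These cancel, which gives \eqref{sumF}.

The kernel, image and cokernel of the natural map $\cM\to\mathcal T$ are adapted quotients. This map is an isomorphism at general points of each $w\tilde Z$, so its kernel and cokernel have smaller support than $\cM$. Slices are additive, and so is $\chi_1$ by Lemma \ref{add}. This completes the induction.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{proof}

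We need the characters of the slices of $J$. For a bigraded module, let $\ch$ denote its Hilbert series, written as a rational function and specialized so that $x$ has weight $u$ and $\xi$ has weight $u^{-1}$. All our denominators are products of factors involving only one of the two gradings, so this is well defined.

For an irreducible representation $\chi$ of a reflection group $G$, let $\Phi_\chi(u)$ be the Hilbert series of $(\C[\h]\otimes\chi)^G$. Let $\theta_k(\chi)$ be the scalar by which $\sum_Yk_Ys_Y$ acts on $\chi$.

\begin{lemma}\label{char}
Let $G$ be of type $A$ or $B$, with semisimple Hecke algebra. Then
\[
\ch\bJ_G^G=\sum_\chi u^{2\theta_{\mathbf m}(\chi)}\Phi_\chi(u)\Phi_\chi(u^{-1}).
\]
\end{lemma}

\begin{proof}
Grade operators by homogeneity, that is, by $\ad\mathbf h$ with $\mathbf h=\frac12\sum(x_i\partial_i+\partial_ix_i)$. This element lies in every $\bA_k$. Its lowest weight on $M_k(\chi)$ is $\frac12\dim\h+\theta_k(\chi)$. Let $\ell_i\in\bA_k$ be the basic invariants of the Dunkl operators, and let $d_i$ be their orders.

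By \eqref{morita}, $\bB\otimes_{\bA_k}-$ is an equivalence of module categories. So $\bB\otimes eM_k(\chi)$ is simple. It is finitely generated over $\C[\h]^G$, so its weights are bounded below. Hence it equals $eM_{k'}(\chi')$ for some $\chi'$. Off the hyperplanes it is the same connection as $eM_k(\chi)$. The monodromy character of $eM_k(\chi)$ is a Laurent polynomial in the $e^{\pi ik_Y}$, because the generic Hecke algebras of types $A$ and $B$ have polynomial characters \cite{GP}. It is thus unchanged by $k\mapsto k'$, and Theorem 2.A(ii) gives $\chi'=\chi$.

The module $\bA_k/\sum\bA_k\ell_i$ is the spherical part of the module induced from the coinvariant algebra. So it has a finite graded filtration with quotients $eM_k(\chi)$. There is one quotient for each occurrence of $\chi$ in degree $j$ of the coinvariant algebra, and its generating copy of $\chi$ sits in degree $-j$. Tensoring with $\bB$ preserves the difference between the $\mathbf h$-weight and the degree. It therefore moves this copy to degree $2\theta_{\mathbf m}(\chi)-j$. So the Hilbert series of $\bB/\sum\bB\ell_i$ is
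\[
\prod_i(1-u^{-d_i})\sum_\chi u^{2\theta_{\mathbf m}(\chi)}\Phi_\chi(u^{-1})\Phi_\chi(u).
\]

On the other hand, $\bB$ is projective over $\bA_k$, so this quotient is resolved by the Koszul complex of the $\ell_i$. Filter the complex by order. The homology of the associated graded complex is finitely generated over $\C[\h]^G$, hence finite-dimensional in each degree. Its Euler characteristic is $\prod_i(1-u^{-d_i})\ch\bJ_G^G$. Comparing the two expressions proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}-(1)]
Apply Corollary \ref{nu} and Proposition \ref{local} with $\cM=J$. Equation \eqref{rec} determines the $F_Z$ recursively from the slices of $J$. Neither the slices nor the combinatorics of the strata depends on $\tau$.
\end{proof}

From now on $\cM=J$. Let $G$ be generated by the reflections in the mirrors containing $Z$. The slice $J_Z$ is $\bJ_G$, and the strata containing $Z$ correspond to the intersections of hyperplanes of $G$. So \eqref{rec} shows that $F_Z=F(G)$ depends only on $G$ and its couplings. By \eqref{product} and induction,
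\begin{equation}\label{Fprod}
F(G_1\times G_2)=F(G_1)\otimes F(G_2).
\end{equation}
This is compatible with permutations of isomorphic factors, with the usual sign rule for virtual modules. The same induction shows that the transformation $-1$ acts on $F(G)$ by the parity of the total degree. Below, all series in $z$ are read modulo $z^{n+1}$, so only groups covered by (H1) occur.

\begin{proof}[Proof of Theorem \ref{thm2}-(3)]
Put $\tilde V_d=\ch F(S_d)^{S_d}$, a Laurent polynomial. For $S_d$ acting on $\C^d$, the intersections of hyperplanes are indexed by set partitions. Take invariants in \eqref{rec} and use \eqref{Fprod}. Blocks of equal size give symmetric powers, so
\[
\sum_{d\ge0}z^d\ch\bJ_{S_d}^{S_d}=\Exp\Big(\sum_{d\ge1}\frac{\tilde V_d(u)}{[1]}z^d\Big).
\]
For a partition $\sigma$ we have $\theta_{\mathbf m}(\sigma)=mc(\sigma)$, and $\Phi_\sigma(u)$ is the Schur function $s_\sigma(1,u,u^2,\dots)$. The hook formula gives $\Phi_\sigma(u)\Phi_\sigma(u^{-1})=1/\prod[h(\square)]$. By Lemma \ref{char}, the left side above is $\mathcal Z(z,u)$. Hence $\tilde V_d=V_d$.

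The strata of $E^n/E$ are also indexed by set partitions. If $Z$ has $a_d$ blocks of size $d$, then $W_Z=\prod_dS_d\wr S_{a_d}$, and
\[
F_Z^{W_Z}=\bigotimes_d\operatorname{Sym}^{a_d}\big(F(S_d)^{S_d}\big).
\]
By \eqref{sumF}, $\chi_1(J)$ is the coefficient of $z^n$ in $\prod_d(1-z^d)^{-V_d(1)}$. Since $r=n-1$, Corollary \ref{nu} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}-(2)]
A stratum of $E^n$ places some coordinates at each of the four half periods. It divides the remaining ones into blocks on which the coordinates agree up to prescribed signs. The group $W_Z$ can permute blocks of equal size and negate any block. Let
\[
C_a(z,u)=\sum_{l\ge0}z^l\ch F(B_l)^{B_l},
\]
where the Weyl group $B_l$ carries the couplings $(g_a,\kappa)$. Its coefficients are Laurent polynomials. By \eqref{sumF} and \eqref{Fprod}, $\chi_1(J)$ is the coefficient of $z^n$ in
\begin{equation}\label{glob}
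\prod_{d\ge1}(1-z^d)^{-(V_d(1)+V_d(-1))/2}\prod_{a=0}^3C_a(z,1).
\end{equation}
In the same way, \eqref{rec} at the half period $\omega_a/2$ gives
\[
\sum_lz^l\ch\bJ_{B_l}^{B_l}=C_a(z,u)\Exp\sum_d\frac{z^d}2\Big(\frac{V_d(u)}{[1]}+\frac{V_d(-u)}{(1+u)(1+u^{-1})}\Big).
\]

The irreducible representations of $B_l$ are pairs of partitions $(\sigma,\sigma')$. For such a pair,
\[
\Phi_{(\sigma,\sigma')}(u)=u^{|\sigma'|}\Phi_\sigma(u^2)\Phi_{\sigma'}(u^2),\qquad
\theta_{\mathbf m}=\mu_a(|\sigma|-|\sigma'|)+2m\big(c(\sigma)+c(\sigma')\big).
\]
By Lemma \ref{char}, the series $\sum_lz^l\ch\bJ_{B_l}^{B_l}$ equals $\mathcal Z(zu^{2\mu_a},u^2)\,\mathcal Z(zu^{-2\mu_a},u^2)$. Therefore $C_a=\Exp\sum_dC_{a,d}(u)z^d$, where
\[
C_{a,d}(u)=\frac{(u^{2d\mu_a}+u^{-2d\mu_a})V_d(u^2)}{[2]}-\frac{V_d(u)}{2[1]}-\frac{V_d(-u)}{2(1+u)(1+u^{-1})}.
\]

Put $u=e^s$. Then $V_d(e^s)=V_d(1)+\frac12V_d''(1)s^2+O(s^4)$, and $1/[j]=-(js)^{-2}+\frac1{12}+O(s^2)$. The poles cancel, and we obtain
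\[
C_{a,d}(1)=\big(\tfrac18-d^2\mu_a^2\big)V_d(1)-\tfrac34V_d''(1)-\tfrac18V_d(-1).
\]
Insert $C_a(z,1)=\prod_d(1-z^d)^{-C_{a,d}(1)}$ into \eqref{glob}. The terms $V_d(-1)$ cancel, and what remains is \eqref{mainB}. Since $r=n$, Corollary \ref{nu} finishes the proof.
\end{proof}

\section{Applications}\label{appl}

We now determine the exact range of the uniqueness phenomenon of \cite{CKL3} for any number of particles. For $n=1$ the coupling $\kappa$ is absent, and we set $m=0$.

\begin{theorem}\label{sharp}
Let $(k,k')$ be an admissible pair for the Inozemtsev operator \eqref{ino}. There is no linked pair if and only if
\begin{itemize}
\item[(i)] $m=0$ and $|\mu|^2\le n$, or
\item[(ii)] $n=2$, $\mu=0$ and $m=\pm1$.
\end{itemize}
In these cases the Riemann--Hilbert correspondence is one-to-one on the union of the two families.
\end{theorem}

\begin{proof}
Condition (H2) excludes $(\mu,m)=(0,0)$. If $m=0$, then $\nu=\binom{|\mu|^2-1}n$, which vanishes exactly in case (i). If $n=2$, then \eqref{V12} and \eqref{mainB} give
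\[
\nu=\binom{|\mu|^2-1}2+m^2\big(4|\mu|^2+2m^2-3\big).
\]
For $m\neq0$ this is positive when $\mu\ne0$, and equals $(m^2-1)(2m^2-1)$ when $\mu=0$.

It remains to show that $\nu>0$ when $n\ge3$ and $m\neq0$. By Theorem \ref{thm2}, $\nu$ depends only on $n$, $|\mu|^2$ and $|m|$. So we may take $k=0$, $\mu_a\ge0$ and $m>0$, which is an admissible choice. We may also take $L_i=f_i(\partial)$. Then $\rho_{0,0}$ is the space of $W$-harmonic polynomials, and its top degree part is a quotient isomorphic to the sign character.

Consider the $W$-anti-invariant meromorphic functions on $E^n$ that are regular off the mirrors and lie in $t^{1-k_Y'}\cO^+$ along each $Y$. They form a finite-dimensional space, which is stable under the $L'_i$ by Lemma \ref{nilp}. It contains
\[
\prod_i\wp'(x_i)\Big/\prod_{i<j}\big(\wp(x_i)-\wp(x_j)\big),
\]
because this function has simple poles on $x_i=\pm x_j$ and vanishes to order $2n-5\ge1$ on $x_i=0$. So the space contains a joint eigenfunction, with some eigenvalue $\lambda'$. This eigenfunction spans a copy of the sign character in $\rho_{k',\lambda'}$. Hence $(0,\lambda')$ is linked.

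The last assertion follows from Theorem \ref{thm1}.
\end{proof}

By Remark \ref{generic}, for very general couplings the correspondence fails to be one-to-one for every other nonzero shift $(\mu,m)$.

Finally, we consider the Bloch eigenfunctions that occur at integer couplings \cite{CEO}. These are the nonzero meromorphic solutions of \eqref{system} on $\h$ that transform under the period lattice by a character, called the multiplier. The following extends the uniqueness statements of \cite{LW,CKL2} to all root systems.

\begin{corollary}
Let all $k_Y$ be integers. If two Bloch eigenfunctions have the same multiplier, and its stabilizer in $W$ is trivial, then they are proportional.
\end{corollary}

\begin{proof}
The $|W|$ transforms of either function have distinct multipliers, so they form a basis of solutions of its system. Both monodromy representations are therefore induced from the common multiplier. By Theorem \ref{thm1} the two eigenvalues agree. The multiplier occurs only once in the resulting solution space.
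\end{proof}

\end{document}
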